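\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\dm}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\title{Greedy spanners need no logarithm in doubling metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the greedy $(1+\eps)$-spanner of a metric of doubling dimension $d>1$ has lightness $2^{O(d)}\eps^{-(d+1)}$. For every fixed $d>1$ this matches the lower bound of La et al.~\cite{La25} up to a constant factor. It sharpens the $\eps^{-O(d)}$ bound of Borradaile, Le and Wulff-Nilsen~\cite{BLW19} and the $\tilde O(\eps^{-(d+1)})$ bound of Le and Solomon~\cite{LS23}. The same method shows that the optimal lightness in $\R^d$ is $\Theta(\eps^{-d})$ for every fixed $d\ge2$, and that the greedy spanner attains it for $d\ge3$. With Steiner points and $d\ge 3$, it lowers the best known lightness from $\tilde O(\eps^{-(d+1)/2})$ to $O(\eps^{-d/2}\log\frac1\eps)$, which is optimal up to the logarithm.
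\end{abstract}

\section{Introduction}

Let $V$ be a finite metric space, and write $|xy|$ for the distance between $x$ and $y$. A graph on $V$, with each edge weighted by the distance between its ends, is a \emph{$(1+\eps)$-spanner} if it joins every two points $x,y$ by a path of weight at most $(1+\eps)|xy|$. Its \emph{lightness} is its total weight divided by that of a minimum spanning tree (MST). Throughout, $0<\eps<1$.

Light spanners drive fast approximation schemes for the traveling salesman problem~\cite{RS98,Gottlieb15}, which is one reason to ask how lightness depends on $\eps$. The standard construction is the \emph{greedy spanner}~\cite{ADDJS93}. It scans the pairs of points from closest to farthest and inserts those whose stretch is still too large.

The \emph{doubling dimension} of $V$ is $d=\log\lambda$, where $\lambda$ is the least integer such that each ball can be covered by $\lambda$ balls of half its radius.\footnote{Logarithms are in base $2$, and $\tilde O$ hides factors polylogarithmic in $1/\eps$.} Our main result determines the worst-case lightness as a function of $\eps$.

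\begin{theorem}\label{thm:main}
In every metric of doubling dimension $d>1$, the greedy $(1+\eps)$-spanner has lightness $2^{O(d)}\eps^{-(d+1)}$.
\end{theorem}

Smid~\cite{Smid09} bounded the lightness of the greedy spanner of an $n$-point doubling metric by $O(\log n)$. Gottlieb~\cite{Gottlieb15} gave the first construction whose lightness, $(d/\eps)^{O(d)}$, is independent of $n$, and Filtser and Solomon~\cite{FS16} transferred this bound to the greedy spanner. Borradaile, Le and Wulff-Nilsen~\cite{BLW19} improved it to $\eps^{-O(d)}$. The best bound to date is $\tilde O(\eps^{-(d+1)})$ for fixed $d$, from the framework of Le and Solomon~\cite{LS23}. La, Le, Solomon, Than, Vinayak, Yang and Zhang~\cite{La25} found, for each integer $d\ge2$, an ultrametric in which all spanners have lightness $\Omega(\eps^{-(d+1)})$. Their example works for every doubling dimension $d>1$ (Appendix~\ref{app:omitted}), so Theorem~\ref{thm:main} is tight up to the factor $2^{O(d)}$.

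As in~\cite{BLW19}, doubling is used only through packing. A metric has \emph{packing exponent} $d$ if, for all $0<t\le R$, a ball of radius $R$ holds at most $(4R/t)^d$ points with pairwise distances greater than $t$. Doubling dimension $d$ implies packing exponent $d$ (see~\cite{Smid09}). In these terms we can say when the logarithm is needed.

\begin{theorem}\label{thm:packing}
In every metric of packing exponent $d\ge1$, the greedy $(1+\eps)$-spanner has lightness
\[
2^{O(d)}\,\eps^{-(d+1)}\cdot\min\Big\{\frac{d}{d-1},\ \log\frac2\eps\Big\}.
\]
For every $\eps\le\frac18$, there is a metric of packing exponent $1$ in which all $(1+\eps)$-spanners have lightness $\Omega(\eps^{-2}\log\frac1\eps)$.
\end{theorem}

A doubling dimension above $1$ is at least $\log 3$, so Theorem~\ref{thm:packing} implies Theorem~\ref{thm:main}.

Euclidean space has a similar gap. Following~\cite{DHN93,RS98,NS07}, Le and Solomon~\cite{LS19} proved that the greedy spanner in $\R^d$ has lightness $O(\eps^{-d}\log\frac1\eps)$, and that some point sets force $\Omega(\eps^{-d})$. Le, Solomon, Than, T\'oth and Zhang~\cite{LSTTZ24} list the removal of this logarithm as an open problem. (Their own guarantees are relative to the lightest spanner of the input.) We solve the problem for $d\ge3$, and in the plane we match the lower bound with a different spanner.

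\begin{theorem}\label{thm:euclid}
(a) For $d\ge3$, the greedy $(1+\eps)$-spanner of a finite subset of $\R^d$ has lightness $2^{O(d)}\eps^{-d}$.
(b) Every finite subset of $\R^2$ has a $(1+\eps)$-spanner of lightness $O(\eps^{-2})$.
\end{theorem}

A \emph{Steiner spanner} may use additional points of $\R^d$ as intermediate vertices. Bhore and T\'oth~\cite{BT22} proved a lower bound of $\Omega(\eps^{-d/2})$ on its lightness and matched it in the plane. For $d\ge3$ the best upper bound has been $\tilde O(\eps^{-(d+1)/2})$~\cite{LS23}; see~\cite{FKT26} for a recent statement of this gap. We show that the lower bound has the right exponent.

\begin{theorem}\label{thm:steiner}
For fixed $d\ge3$, every finite subset of $\R^d$ has a Steiner $(1+\eps)$-spanner of lightness $O(\eps^{-d/2}\log\frac2\eps)$.
\end{theorem}

We leave logarithmic gaps in three cases: doubling dimension exactly $1$, the greedy spanner itself in the plane, and Steiner spanners for $d\ge 3$.

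\subsection{Techniques}

The analyses in~\cite{BLW17,BLW19,LS19,LS23}, which build on Chechik and Wulff-Nilsen~\cite{CW16}, maintain a hierarchy of clusters. Each cluster holds credit proportional to its diameter, and edges of length $\ell$ are paid for by the credit released between the scales $\eps\ell$ and $\ell$. One hierarchy handles only lengths that are a factor $1/\eps$ apart. Hence $\log\frac1\eps$ hierarchies are needed, and each spends the whole MST.

We keep the idea of using a sum of diameters as a potential, but we build no hierarchy. Our potential at scale $t$ is the cost of the \emph{cheapest} cover of the MST by sets of diameter at most $t$, as in the definition of Hausdorff measure. It is monotone in $t$, and we may compare any two scales by editing a cover. We add a second term, the length of a polygon inscribed in a tour of the MST. Telescoping such lengths is standard in work on the analyst's traveling salesman theorem~\cite{Jones90,Okikiolu92}.

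Where the points are sparse, we show that the potential drop is at least proportional to the degree of a cluster, a principle due to Le and Solomon~\cite{LS19}. This part costs $O(\eps^{-2}\log\frac2\eps)$ in every metric, which is a lower-order term for $d>1$. The logarithm is saved where the points are crowded. If a ball of radius $\ell$ holds nearly as many $\eps\ell$-separated points as packing allows, then it releases a constant fraction of its potential within a constant number of scales above $\eps\ell$. A ball with $2^j$ times fewer points needs $O(j+1)$ scales, but the number of edges per point is also $2^j$ times smaller. The resulting series converges.

Let $S$ be the greedy spanner of $V$, where $|V|\ge2$. It contains an MST, which we fix, and whose weight we call $W$. We use the following standard facts, proved in Appendix~\ref{app:greedy}. The last is a form of the leapfrog property~\cite{DHN93}.

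\begin{lemma}\label{lm:greedy}
The greedy spanner has the following properties.
\begin{description}
\item[G1] Any $x,y\in V$ are joined in $S$ by a path of weight at most $(1+\eps)|xy|$ whose edges each have weight at most $|xy|$.
\item[G2] If $uv$ is an edge of $S$, every $u$-to-$v$ path in $S-uv$ has weight greater than $(1+\eps)|uv|$.
\item[G3] If the edge $p'q'$ was added before the edge $pq$, and $|pp'|,|q'q|<|pq|$, then the \emph{detour} $|pp'|+|p'q'|+|q'q|-|pq|$ is greater than $\frac\eps2|p'q'|$.
\end{description}
\end{lemma}

\section{Assigning a potential to the MST}

Regard each edge of $S$ as a segment whose length is its weight, and attach a pendant segment of length $4W$ to an arbitrary vertex. Let $\rho$ be the shortest-path metric of the resulting space. Then
\begin{equation}\label{eq:rho}
|xy|\le\rho(x,y)\le2|xy|\qquad\text{for all }x,y\in V,
\end{equation}
and $\rho(x,y)=|xy|$ if $xy$ is an edge. Let $T$ be the union of the MST edges and the pendant segment. It is a continuous tree of length $5W$. Unless we say otherwise, distances, diameters and nets refer to $\rho$, and $B(x,t)=\{y\in T:\rho(x,y)\le t\}$. Let $\gamma:[0,10W]\to T$ be a unit-speed Euler tour that starts and ends at the free end of the pendant segment.

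\begin{definition}[Potential]
For $t>0$, let $\Phi(t)$ be the infimum of $\sum_U\dm(U)$ over all finite covers of $T$ by sets $U\subseteq T$ of diameter at most $t$. Call a partition $0=s_0<\dots<s_n=10W$ \emph{$t$-fine} if every arc $\gamma([s_{j-1},s_j])$ has diameter at most $t$. Let $\Psi(t)$ be the infimum of $\sum_j\rho(\gamma(s_{j-1}),\gamma(s_j))$ over all $t$-fine partitions. For $0<a\le b$, the \emph{drop} from $a$ to $b$ is
\[
D(a,b)=\Phi(a)-\Phi(b)+\Psi(a)-\Psi(b).
\]
\end{definition}

Both $\Phi$ and $\Psi$ are non-increasing, with $0\le\Phi\le5W$ and $0\le\Psi\le10W$. Telescoping gives:

\begin{observation}\label{obs:telescope}
For $0<a<b$ and an integer $m\ge1$,
\[
\sum_{j\in\mathbb Z}D(2^{mj}a,2^{mj}b)\le15W\Big\lceil\frac{\log(b/a)}{m}\Big\rceil.
\]
\end{observation}

We say that $A\subseteq T$ has \emph{width at least $\omega$} if, for some point $z$, the set $\{\rho(z,x):x\in A\}$ contains an interval of length $\omega$. For $v\in V$ and $t\le4W$, the ball $B(v,t)$ has width at least $t$, because $T$ is connected and reaches distance $4W$ from $v$. All our lower bounds on the drop of $\Phi$ come from the next lemma.

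\begin{lemma}[Exchange]\label{lm:exchange}
Let $0<a\le b$. Let $A_1,\dots,A_p\subseteq T$ have widths at least $\omega_1,\dots,\omega_p$, and suppose that points from different sets $A_j$ are more than $a$ apart. Let $U_1,\dots,U_q\subseteq T$ have diameter at most $b$ and together cover $B(x,a)$ for every $x\in\bigcup_jA_j$. Then
\[
\sum_j\omega_j-\sum_h\dm(U_h)\le\Phi(a)-\Phi(b)\le D(a,b).
\]
\end{lemma}
\begin{proof}
Take any finite cover of $T$ by sets of diameter at most $a$. None of them meets two of the $A_j$. Since $\rho(z,\cdot)$ is $1$-Lipschitz, those that meet $A_j$ have total diameter at least $\omega_j$. Replace all the sets that meet $\bigcup_jA_j$ by $U_1,\dots,U_q$. The result covers $T$ by sets of diameter at most $b$, and its cost is lower by at least the left-hand side. Now take the infimum over the original cover.
\end{proof}

\section{Clustering by nets}

Let $\delta=2^{-k}$ be the power of two with $\eps/64<\delta\le\eps/32$. Thus $k\ge6$ and $k=\Theta(\log\frac2\eps)$. For an integer $i$, put $\ell_i=2^i$ and $r_i=\delta\ell_i$. A \emph{level} is an integer $i$ with $\ell_i<2W$. Let $E_i$ be the set of non-MST edges of $S$ with weight in $(\ell_i/2,\ell_i]$. No edge is heavier than $W$, so every non-MST edge belongs to a level. We note that
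\begin{equation}\label{eq:slack}
|uv|>\eps|uv|>16r_i\qquad\text{for all }uv\in E_i.
\end{equation}

\begin{lemma}\label{lm:main}
The non-MST edges of $S$ can be divided into \emph{crowded} and \emph{uncrowded} edges so that:
\begin{enumerate}
\item[(i)] In every metric, the uncrowded edges have total weight $O(k\delta^{-2})W$.
\item[(ii)] In a metric of packing exponent $d\ge1$, the crowded edges have total weight $O(40^d\kappa\,\delta^{-(d+1)})W$, where $\kappa=\min\{\frac d{d-1},k\}$.
\end{enumerate}
\end{lemma}

Since $k(d-1)\le2^{k(d-1)}=\delta^{-(d-1)}$, we have $k\delta^{-2}\le\kappa\,\delta^{-(d+1)}$. So Lemma~\ref{lm:main} gives the upper bound of Theorem~\ref{thm:packing}, and hence Theorem~\ref{thm:main}. The rest of this section proves the lemma. When a level $i$ is fixed, we write $\ell=\ell_i$ and $r=r_i$.

\subsection{Constructing clusters and groups}\label{sec:construct}

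Each level is treated on its own, in two phases.

\paragraph{Phase 1: Clusters.}
Choose an $r$-net $N_i$ of $V$ and assign to each vertex a nearest net point, its \emph{center}. Let $\K_i$ be the multigraph on $N_i$ in which each $uv\in E_i$ joins the centers of $u$ and $v$. Adjacent net points are at distance at most $\ell+2r$. The following claim is as in~\cite{BLW19}.

\begin{claim}\label{clm:simple}
$\K_i$ is a simple graph.
\end{claim}
\begin{proof}
Vertices with a common center are within distance $2r$, so~\eqref{eq:slack} excludes loops. Suppose $uv$ and $u'v'$ are parallel, where $u,u'$ share a center and $|u'v'|\le|uv|$. Shortest paths from $u$ to $u'$ and from $v'$ to $v$ are too short to contain $uv$. Together with $u'v'$ they form a walk in $S-uv$ of weight at most $|uv|+4r$, contrary to G2 and~\eqref{eq:slack}.
\end{proof}

\paragraph{Phase 2: Groups.}
We describe this phase for a $t$-net $N$ of $V$ with any $t\le\ell$, since Section~\ref{sec:steiner} uses other values of $t$. Among the balls $B(z,5\ell)$ with $z\in N$, take one that contains the largest number of net points not yet removed. If this number exceeds $88\ell/t$, remove these points as a \emph{group} $G$, put $z_G=z$, and repeat. Otherwise stop, and call the remaining net points \emph{leftover}.

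\begin{claim}\label{clm:groups}
The groups satisfy $\sum_G|G|\,t\le8D(t/4,11\ell)$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lm:exchange} with $a=t/4$ to the balls $B(y,t/4)$, where $y$ ranges over the grouped net points. They have width at least $t/4$ and are more than $t/2$ apart. For each group use the covering set $B(z_G,5\ell+t/2)$, whose diameter is at most $11\ell\le|G|t/8$.
\end{proof}

The \emph{groups of level $i$} are those obtained from $N=N_i$ and $t=r$. An edge of $E_i$ is \emph{crowded} if the center of at least one of its ends lies in such a group, and \emph{uncrowded} otherwise.

\subsection{Paying for uncrowded edges}

We first show that the distance from a net point has a dip at each of its neighbors.

\begin{claim}\label{clm:dip}
Let $z$ and $y$ be adjacent in $\K_i$, and let $x'\in B(y,r)$. Every curve in $T$ from $z$ to $x'$ contains a point $x$ with $\rho(z,x)>\rho(z,x')$.
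\end{claim}
\begin{proof}
Let $uv\in E_i$ be the edge whose ends have centers $z$ and $y$, respectively, and put $w=|uv|$. Then $\rho(z,x')\le w+3r$ and $\rho(z,y)\ge w-2r>6r$. So the curve contains a point $x$ with $\rho(y,x)=6r$, and therefore $5r\le\rho(v,x)\le7r$.

Since $uv$ is not an MST edge, $x$ is not interior to it. Hence a shortest path from $u$ to $x$ either traverses $uv$ or avoids its interior. In the first case $\rho(u,x)\ge w+5r$. In the second case, append a shortest path from $x$ to $v$, which is too short to traverse $uv$. Then G2 and~\eqref{eq:slack} give $\rho(u,x)>(1+\eps)w-7r>w+5r$. In both cases $\rho(z,x)\ge w+4r$.
\end{proof}

\begin{lemma}\label{lm:degree}
Let $Z\subseteq N_i$ have pairwise distances greater than $5\ell$. With degrees taken in $\K_i$,
\[
r\sum_{z\in Z}\deg(z)\le16\,D(r/128,5\ell).
\]
\end{lemma}
\begin{proof}
We may assume that all the degrees are positive. Put $\eta=r/128$ and $g_z=r\deg(z)/8$, so that $g_z\ge16\eta$. For each $z\in Z$ fix a time $\tau$ with $\gamma(\tau)=z$. Let $\tau^-<\tau<\tau^+$ be the nearest times before and after $\tau$ at which the tour is at distance $2\ell$ from $z$. They exist because the tour starts and ends at distance at least $4W>2\ell$ from $z$. Call $z$ \emph{bent} if there are $s\in[\tau^-,\tau]$ and $s'\in[\tau,\tau^+]$ with
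\begin{equation}\label{eq:bent}
\rho(\gamma(s),z)+\rho(z,\gamma(s'))-\rho(\gamma(s),\gamma(s'))\ge g_z,
\end{equation}
and \emph{straight} otherwise. We charge the bent points to $\Psi$ and the straight points to $\Phi$.

\medskip\noindent\emph{Bent points.}
Take any $\eta$-fine partition. For a bent $z$, let $s_a$ and $s_c$ be the last partition times that are at most $s$ and $\tau$, respectively, and let $s_b$ be the first that is at least $s'$. The points $\gamma(s_a),\gamma(s_c),\gamma(s_b)$ are within $\eta$ of $\gamma(s),z,\gamma(s')$, respectively. Delete all partition times strictly between $s_a$ and $s_b$. By~\eqref{eq:bent} and the triangle inequality, the cost falls by at least $g_z-6\eta\ge g_z/2$.

The new arc lies in $B(z,2\ell+\eta)$. These balls are pairwise disjoint and have diameter less than $5\ell$. So we can make the deletions for all bent points at once, and the result is $5\ell$-fine. Thus
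\begin{equation}\label{eq:psi}
\sum_{z\text{ bent}}g_z/2\le\Psi(\eta)-\Psi(5\ell).
\end{equation}

\noindent\emph{Straight points.}
Let $z$ be straight. For each $\theta\in[g_z/2+\eta,2\ell]$, follow the tour forward from time $\tau$ to the first point at distance $\theta$ from $z$. Let $X_z^+$ be the set of these points, and define $X_z^-$ by following the tour backward. Both sets have width at least $2\ell-g_z/2-\eta$. If this number is negative we omit the two sets, and the estimate below still holds.

We apply Lemma~\ref{lm:exchange} with $a=\eta$ and $b=5\ell$. For every straight $z$, we take the sets $X_z^+$ and $X_z^-$ and the balls $B(y,r/4)$ around the neighbors $y$ of $z$. Any two of these sets are more than $\eta$ apart:
\begin{itemize}
\item Since~\eqref{eq:bent} fails, $X_z^+$ and $X_z^-$ are more than $2(g_z/2+\eta)-g_z=2\eta$ apart.
\item A point of $X_z^\pm$ is reached from $z$ by a curve that never goes farther from $z$ than that point. By Claim~\ref{clm:dip}, it lies outside $B(y,r)$ for every neighbor $y$.
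\item The balls around distinct neighbors are more than $r/2$ apart.
\item All the sets of $z$ lie in $B(z,2\ell)$, so sets of different points of $Z$ are more than $\ell$ apart.
\end{itemize}
The balls around the neighbors of $z$ have total width at least $\deg(z)r/4=2g_z$. With the covering set $B(z,2\ell+\eta)$, the point $z$ contributes at least
\[
2(2\ell-g_z/2-\eta)+2g_z-(4\ell+2\eta)=g_z-4\eta\ge g_z/2.
\]
Hence $\sum_{z\text{ straight}}g_z/2\le\Phi(\eta)-\Phi(5\ell)$. Adding~\eqref{eq:psi} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:main}(i)]
Fix a level. Among the leftover points not yet discarded, put one of largest degree into $Z$, discard all leftover points within distance $5\ell$ of it, and repeat. Each step discards at most $88/\delta$ points. So the degrees of the leftover points sum to at most $\frac{88}\delta\sum_{z\in Z}\deg(z)$. By Lemma~\ref{lm:degree}, the uncrowded edges of $E_i$ weigh at most
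\[
\ell\cdot\frac{88}\delta\sum_{z\in Z}\deg(z)=O(\delta^{-2})\,D(r_i/128,5\ell_i).
\]
By Observation~\ref{obs:telescope}, these drops sum to $O(kW)$ over all levels.
\end{proof}

\subsection{Paying for crowded edges}

Assume now that $V$ has packing exponent $d$. By~\eqref{eq:rho}, for $t\le\ell$ a subset of a group with pairwise distances greater than $t$ has at most $(40\ell/t)^d$ points. In particular, a group has at most $M=(40/\delta)^d$ points. We say that $G$ has \emph{type} $j\ge0$ if $2^{-j-1}M<|G|\le2^{-j}M$. Write $\ell_G$ and $r_G$ for the values of $\ell$ and $r$ at the level of $G$.

\begin{claim}\label{clm:type}
Summed over the groups of type $j$ in all levels, $\sum_G|G|\,r_G=O((j+1)\kappa)W$.
\end{claim}
\begin{proof}
Claim~\ref{clm:groups} and Observation~\ref{obs:telescope} bound the sum by $O(kW)$. This settles the case $d=1$. For $d>1$, put $h=\lceil\frac{j+6}{d-1}\rceil\le(j+6)\frac d{d-1}$. It is enough to prove the bound $O(hW)$ when $h\le k$.

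Fix a level and let $t=2^hr\le\ell$. For each group $G$ of type $j$, choose a $t$-net of $G$. It has at most $2^{-hd}M$ points. The balls of radius $t+r/2$ around these points cover $B(y,r/2)$ for every $y\in G$. Each has diameter at most $3t$, so their total diameter is at most
\[
3t\cdot2^{-hd}M=3rM2^{-h(d-1)}\le3rM2^{-j-6}\le|G|r/8.
\]
Apply Lemma~\ref{lm:exchange} with $a=r/4$ and these covering sets to the balls $B(y,r/4)$, where $y$ ranges over the points of the groups of type $j$ in this level. We get $\sum_G|G|r\le8D(r/4,3\cdot2^hr)$. By Observation~\ref{obs:telescope}, these drops sum to $O(hW)$ over all levels.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:main}(ii)]
Charge each crowded edge to the earliest group of its level that contains one of its two centers. Suppose that an edge $yy'$ of $\K_i$ is charged to $G$, with $y\in G$. Just before $G$ was removed, $y'$ was still present, and it lies in $B(y,5\ell)$. At that moment this ball held at most $|G|$ remaining points, since Phase~2 takes a fullest ball. By Claim~\ref{clm:simple}, at most $|G|^2$ edges are charged to $G$. By Claim~\ref{clm:type}, the crowded edges weigh at most
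\[
\sum_G|G|^2\ell_G\le\sum_{j\ge0}\frac{2^{-j}M}{\delta}\sum_{G\text{ of type }j}|G|\,r_G
=\frac{M}{\delta}\sum_{j\ge0}2^{-j}\,O((j+1)\kappa)W=O\Big(\frac{\kappa M}\delta\Big)W.\qedhere
\]
\end{proof}

\section{Euclidean space}

From now on $V\subset\R^d$. The metric $\rho$ is still that of the abstract graph, so crossings between edges play no role. Orient each non-MST edge $e$ arbitrarily, from a tail $p_e$ to a head $q_e$. Let $u_e$ be its unit direction vector, and put $r_e=r_i$ if $e\in E_i$.

Given a unit vector $u$, the \emph{excess} of a vector $v$ is $|v|-\langle v,u\rangle$. If $\langle v,u\rangle>0$ and the component of $v$ orthogonal to $u$ has length at most $h$, then
\begin{equation}\label{eq:excess}
|v|-\langle v,u\rangle\le\frac{h^2}{2\langle v,u\rangle}.
\end{equation}

\subsection{Paying for crowded edges by direction}

Here we save the logarithm by paying for many levels at once. Let $m=\lfloor k/2\rfloor$. \emph{Window} $j$ consists of the levels $i$ with $mj\le i<m(j+1)$. Put $D_j=D(r_{mj}/4,\,40\ell_{m(j+1)})$. By Observation~\ref{obs:telescope},
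\begin{equation}\label{eq:windows}
\sum_jD_j\le15W\Big\lceil\frac{k+m+8}m\Big\rceil=O(W).
\end{equation}

\begin{claim}\label{clm:window}
Let $F$ be a set of crowded edges from window $j$. Suppose that an end $x_e$ of each $e\in F$ is chosen so that $|x_ex_f|>\max\{r_e,r_f\}$ for all $e\ne f$. Then $\sum_{e\in F}r_e\le20D_j$.
\end{claim}
\begin{proof}
Scan the groups of the window in order of non-increasing level. Select $G$ if $\rho(z_G,z_{G'})>6(\ell_G+\ell_{G'})$ for every $G'$ selected earlier. We use Lemma~\ref{lm:exchange} twice, both times with $a=r_{mj}/4$ and $b=40\ell_{m(j+1)}$.

First take the balls $B(y,r_G/4)$, for $G$ selected and $y\in G$. They are more than $a$ apart. The balls of $G$ have total width at least $|G|r_G/4>22\ell_G$, and the covering set $B(z_G,5\ell_G+r_G/2)$ has diameter at most $11\ell_G$. So $11\sum_{G\text{ selected}}\ell_G\le D_j$.

Next take the balls $B(x_e,r_e/4)$ for $e\in F$, which are more than $a$ apart by~\eqref{eq:rho}. Since $e$ is crowded, some group $G'$ of its level has $\rho(x_e,z_{G'})\le6\ell_{G'}+r_e$. In turn, some selected $G$ has $\ell_G\ge\ell_{G'}$ and $\rho(z_{G'},z_G)\le12\ell_G$. So the balls $B(z_G,19\ell_G)$, for $G$ selected, serve as covering sets. This gives
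\[
\sum_{e\in F}r_e/4\le D_j+38\sum_{G\text{ selected}}\ell_G\le5D_j.\qedhere
\]
\end{proof}

Partition the unit sphere into $2^{O(d)}\delta^{-(d-1)}$ cells of Euclidean diameter at most $\delta$. A \emph{class} consists of all crowded edges with direction in a given cell, level in a given window, and a given residue of the level modulo $3$. The next claim is a version of the gap property~\cite{CDNS92}.

\begin{claim}\label{clm:gap}
Distinct edges $e,f$ of the same class and level satisfy $|p_ep_f|>r_e$ and $|q_eq_f|>r_e$.
\end{claim}
\begin{proof}
Let $f$ be the edge added first, and write $|e|\ge|f|$ for the lengths. Suppose that $|p_ep_f|\le r_e$, which is less than $2\delta|f|$. From
\[
q_e-q_f=(p_e-p_f)+(|e|-|f|)u_e+|f|(u_e-u_f)
\]
we get $|q_eq_f|\le|e|-|f|+3\delta|f|<|e|$. The detour of $e$ through $f$ is then at most $5\delta|f|<\frac\eps2|f|$, contrary to G3. The heads are symmetric.
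\end{proof}

\begin{claim}\label{clm:nest}
No class contains edges $e_1=p_1q_1$, $e_2=p_2q_2$, $e_3=p_3q_3$, with tails $p_1,p_2,p_3$ and strictly decreasing levels, such that $|p_1p_2|\le r_{e_1}$ and $|q_2q_3|\le r_{e_2}$.
\end{claim}
\begin{proof}
Suppose otherwise, and let $L_1,L_2,L_3$ be the lengths. The levels differ by at least $3$ and lie in one window, so
\[
L_1>4L_2>16L_3\qquad\text{and}\qquad L_1\le2^mL_3\le L_3/\sqrt\delta.
\]
Put $u=u_{e_1}$ and $h=3\delta L_1$. Then $h\le3\sqrt\delta L_3\le L_3\le L_2/4$. Following the points $p_1,p_2,q_2,q_3,p_3$ in order, we find that $q_3$ and $p_3$ are within Euclidean distance
\[
2\delta L_1+\delta L_2+2\delta L_2+\delta L_3\le h
\]
of $p_1+L_2u$ and $p_1+(L_2-L_3)u$, respectively. Hence each of the vectors $p_3-p_1$ and $q_1-q_3$ is shorter than $L_1$, has component at least $L_2/2$ along $u$, and has orthogonal component at most $h$. By~\eqref{eq:excess}, each has excess at most $h^2/L_2\le\frac94\delta L_3$. The vector $q_3-p_3$ has excess $L_3|u_{e_3}-u|^2/2\le\delta^2L_3/2$.

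The detour of $e_1$ through $e_3$ is the sum of these three excesses. It is at most $5\delta L_3<\frac\eps2L_3$, contrary to G3.
\end{proof}

We now charge each edge to one of its two ends. This step adapts the classical fact that an ordered graph without nested edges has linearly many edges~\cite{HR92}.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}(a)]
Fix a class in window $j$. Call an edge $e$ of the class \emph{shadowed} if the class has an edge $f$ of higher level with $|p_ep_f|\le r_f$. The tails of the unshadowed edges satisfy the hypothesis of Claim~\ref{clm:window}: use Claim~\ref{clm:gap} within a level and the definition across levels. The heads of the shadowed edges satisfy it too: use Claim~\ref{clm:gap} within a level and Claim~\ref{clm:nest} across levels. So the class weighs at most $\sum_er_e/\delta\le40D_j/\delta$.

By~\eqref{eq:windows}, all crowded edges together weigh $2^{O(d)}\delta^{-d}W$. By Lemma~\ref{lm:main}(i), the uncrowded edges weigh $O(k\delta^{-2})W$, which is $O(\delta^{-d})W$ for $d\ge3$.
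\end{proof}

\subsection{Replacing greedy edges}

For the two remaining results we keep the MST and replace the other edges of $S$. The dimension is now fixed, and hidden constants may depend on it. By rescaling $\eps$, it is enough to achieve stretch $1+O(\eps)$ for all sufficiently small $\eps$.

\begin{claim}\label{clm:stretch}
Let $H$ be a geometric graph, possibly with Steiner points, that contains the MST. Suppose that for each non-MST edge $pq$ of $S$ there are $p',q'\in V$ with
\[
|pp'|+|q'q|\le\tfrac34|pq|\qquad\text{and}\qquad|pp'|+d_H(p',q')+|q'q|\le(1+c\eps)|pq|,
\]
where $c>0$. If $\alpha=1+4(c+2)\eps$ is at most $2$, then $d_H(x,y)\le\alpha|xy|$ for all $x,y\in V$.
\end{claim}
\begin{proof}
We use induction on $|xy|$. Take the path given by G1. For a non-MST edge $pq$ on it, the induction hypothesis applies to the pairs $p,p'$ and $q',q$, so
\[
d_H(p,q)\le\big(1+c\eps+\tfrac34(\alpha-1)\big)|pq|=(\alpha-2\eps)|pq|.
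\]
MST edges satisfy this bound as well. Summing gives $d_H(x,y)\le(1+\eps)(\alpha-2\eps)|xy|\le\alpha|xy|$.
\end{proof}

To bound the weight we use one half of the analyst's traveling salesman theorem.

\begin{theorem}[Jones~\cite{Jones90} for $d=2$, Okikiolu~\cite{Okikiolu92} for all $d$]\label{thm:jones}
Let $\Gamma\subset\R^d$ be a compact connected set of finite length. For a dyadic cube $Q$ of side $\ell_Q$, let $\beta_Q\ge0$ be the least number such that $\Gamma\cap3Q$ lies within Euclidean distance $\beta_Q\ell_Q$ of some line. Then $\sum_Q\beta_Q^2\ell_Q\le C_d\cdot\mathrm{length}(\Gamma)$, where $C_d$ depends only on $d$.
\end{theorem}

We take $\Gamma$ to be the MST drawn with straight segments. Then $V\subseteq\Gamma$ and $\sum_Q\beta_Q^2\ell_Q=O(W)$. An edge of $E_i$ \emph{belongs} to the dyadic cube of side $\ell_i$ that contains its tail, and a cube is \emph{active} if some edge belongs to it. An edge that belongs to $Q$ has both ends in $3Q$ and is longer than $\ell_Q/2$. It therefore makes an angle $O(\beta_Q)$ with the line that defines $\beta_Q$.

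\begin{claim}\label{clm:active}
$\sum_{Q\text{ active}}\ell_Q=O(k/\delta)W$.
\end{claim}
\begin{proof}
Let $Z_i$ be a $5\ell_i$-net of the non-isolated vertices of $\K_i$. Every active cube of side $\ell_i$ is within Euclidean distance $6\ell_i$ of $Z_i$, so there are $O(|Z_i|)$ such cubes. Lemma~\ref{lm:degree} and Observation~\ref{obs:telescope} give $\sum_ir_i|Z_i|=O(kW)$.
\end{proof}

\subsubsection{The plane}

Many nearly collinear edges can be served by one edge that lies between their ends. This is the role of the helper edges in~\cite{LSTTZ24}. We use a constant number of such edges in each thin strip.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}(b)]
Let $Q$ be an active square of side $\ell$, let $r=\delta\ell$, and fix $o\in V\cap3Q$. The square $3Q$ has diameter less than $5\ell$. Describe a line by its angle with the line defining $\beta_Q$ and by its signed distance from $o$. For the line through an edge that belongs to $Q$, the first parameter is $O(\beta_Q)$ and hence the second is $O(\beta_Q\ell)$. Round the angle to the nearest multiple of $\delta/5$ and the distance to the nearest multiple of $r$. Both ends of the edge are within $5\ell\cdot\delta/10+r/2=r$ of the rounded line. The edges of $Q$ produce $O((1+\beta_Q/\delta)^2)$ rounded lines.

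For each rounded line, project onto it the points of $V\cap3Q$ that lie within Euclidean distance $r$ of it. Cut the line into half-open intervals of length $\ell/8$. In each interval that receives a projection, mark a point whose projection comes first and a point whose projection comes last. Join all pairs of marked points. This adds $O(1)$ edges of length $O(\ell)$ per line. Let $H$ consist of the MST and these edges, over all active squares. By Claim~\ref{clm:active} and Theorem~\ref{thm:jones},
\[
w(H)\le W+O\Big(\sum_{Q\text{ active}}(1+\beta_Q^2\delta^{-2})\ell_Q\Big)=O(k\delta^{-1}+\delta^{-2})W=O(\eps^{-2})W.
\]

For the stretch, let $pq$ belong to $Q$, and orient its rounded line from $p$ towards $q$. The projections of $p$ and $q$ are at least $\ell/2-2r>\ell/8$ apart, so they lie in different intervals. Let $p'$ be the point marked last in the interval of $p$, and let $q'$ be the point marked first in the interval of $q$. Then $|pp'|+|q'q|\le\ell/4+4r\le\frac34|pq|$. The projections of $p,p',q',q$ appear in this order, so $|pp'|+|p'q'|+|q'q|\le|pq|+6r\le(1+\eps)|pq|$. Claim~\ref{clm:stretch} now gives stretch $1+12\eps$.
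\end{proof}

\subsubsection{Steiner points}\label{sec:steiner}

We replace each edge by a path that is rounded more coarsely as it moves away from the ends of the edge, so that different paths share most of their length. This is the principle of Solomon's Steiner shallow-light trees~\cite{Solomon15}, which are also the building block of the planar construction in~\cite{BT22}. We round to nets of $V$, whose sizes the potential controls.

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Put $\sigma=\sqrt\delta$, and let $J$ be the least integer with $4^{-J}\le\sigma$. Let $\mathcal U$ be a Euclidean $\sigma$-net of the unit sphere, so that $|\mathcal U|=O(\sigma^{1-d})$. Fix a level. For $0\le j\le J$, put
\[
s_j=8^{-j-1}\ell\qquad\text{and}\qquad t_j=4^{-j}\sigma\ell.
\]
Then $r/4<t_J\le r$ and $t_j=O(s_j)$. Choose a $t_j$-net of $V$ for each $j$, and let $x_j$ denote a point of this net nearest to $x\in V$. For each $u\in\mathcal U$, fix an orthogonal lattice with spacing $\ell/16$ along $u$ and spacing $t_0$ in the other $d-1$ directions.

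Let $e\in E_i$ have tail $p$ and head $q$. Choose $u\in\mathcal U$ within $\sigma$ of $u_e$, and let $o$ be a point of its lattice nearest to the midpoint of $e$. Replace $e$ by the polygonal path
\[
p_J,\quad p_J+s_Ju,\quad\dots,\quad p_0+s_0u,\quad o,\quad q_0-s_0u,\quad\dots,\quad q_J-s_Ju,\quad q_J.
\]
Let $H$ be the union of the MST and these paths, over all levels. The segments that leave $p_j+s_ju$ or enter $q_j-s_ju$ have \emph{order} $j$. The first and last segments also have order $J$.

\medskip\noindent\emph{Stretch.}
A segment of order $j$ is a vector $au+\xi$ with $a=\Theta(s_j)$ and $|\xi|=O(t_j)$. For $j\ge1$ this is immediate. For $j=0$ we can take $a$ within $\ell/32$ of $|pq|/2-\ell/8$, and $\xi$ collects three errors of size $O(t_0)$: rounding the end of $e$, its direction, and the other coordinates of its midpoint.

The excess of $au+\xi$ is at most $4|\xi|^2/a$. This follows from~\eqref{eq:excess} if $|\xi|\le a/2$, and from the trivial bound $2|\xi|$ otherwise. So a segment of order $j$ has excess $O(t_j^2/s_j)=O(2^{-j}r)$, and the path has length at most $|p_Jq_J|+O(r)$. As $|pp_J|,|q_Jq|\le r$, Claim~\ref{clm:stretch} applies with $p'=p_J$, $q'=q_J$ and $c=O(1)$.

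\medskip\noindent\emph{Weight.}
Let $P_{ij}$ be the number of distinct pairs $(y,u)$ such that some edge $pq\in E_i$ has rounded direction $u$ and $y\in\{p_j,q_j\}$. Such a pair determines a segment of order $j$ up to $O(1)$ choices. Indeed, for $j\ge1$, the point used in the next coarser net is within $2t_{j-1}$ of $y$, and the points of that net are more than $t_{j-1}/2$ apart in $\R^d$ by~\eqref{eq:rho}. For $j=0$, the lattice point $o$ is within $O(\ell)$ of $y$ along $u$ and within $O(t_0)$ in the other directions. A segment of order $j$ has length $O(s_j)=O(2^{-j}t_j/\sigma)$. Writing $t_{ij}$ for the value of $t_j$ at level $i$, we obtain
\[
w(H)\le W+O(\sigma^{-1})\sum_{j=0}^J2^{-j}\sum_it_{ij}P_{ij}.
\]
It remains to show that $\sum_it_{ij}P_{ij}=O(k\sigma^{1-d})W$ for each $j$, since then $w(H)=O(k\sigma^{-d})W$. At every level, run Phase~2 of Section~\ref{sec:construct} on the $t_{ij}$-net.

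A grouped net point lies in at most $|\mathcal U|$ pairs. Recall that $t_{ij}>r_i/4$. By Claim~\ref{clm:groups} and Observation~\ref{obs:telescope}, these pairs contribute at most
\[
8|\mathcal U|\sum_iD(t_{ij}/4,11\ell_i)=O(k\sigma^{1-d})W.
\]

For the leftover points, consider the edges that belong to one active cube $Q$ of side $\ell_i$. Their net points $y$ lie in a Euclidean ball of radius $O(\ell_i)$. By~\eqref{eq:rho}, they are covered by $O(1)$ balls $B(z,5\ell_i)$ centered at net points, so $O(\ell_i/t_{ij})$ of them are leftover. The edges use $O((1+\beta_Q/\sigma)^{d-1})$ directions of $\mathcal U$. This number is $O(1+\beta_Q^2\sigma^{1-d})$, because $\beta_Q=O(1)$ and $d\ge3$. By Claim~\ref{clm:active} and Theorem~\ref{thm:jones}, the leftover points contribute
\[
O\Big(\sum_{Q\text{ active}}(1+\beta_Q^2\sigma^{1-d})\ell_Q\Big)=O(k\sigma^{-2}+\sigma^{1-d})W=O(k\sigma^{1-d})W.\qedhere
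\]
\end{proof}

\appendix

\section{Notation and definitions}

For a weighted graph $H$, we write $w(H)$ for its total edge weight and $d_H$ for its shortest-path distance. A \emph{$t$-net} of a set $X$ is a maximal subset whose pairwise distances exceed $t$. By maximality, every point of $X$ is within distance $t$ of the net. A \emph{dyadic cube} is a set $2^i(v+[0,1)^d)$ with $i\in\mathbb Z$ and $v\in\mathbb Z^d$, and $3Q$ is the closed cube with the same center as $Q$ and three times its side. The \emph{length} of a subset of $\R^d$ is its one-dimensional Hausdorff measure. For $d=1$ we read $\frac d{d-1}$ as $\infty$.

\section{Greedy spanners}\label{app:greedy}

The algorithm of~\cite{ADDJS93} starts with no edges and examines the pairs of $V$ in order of non-decreasing distance, with ties broken arbitrarily. It adds $xy$ exactly when the current graph has no $x$-to-$y$ path of weight at most $(1+\eps)|xy|$. It accepts every edge that Kruskal's algorithm accepts on the same order, so $S$ contains an MST.

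\begin{proof}[Proof of Lemma~\ref{lm:greedy}]
Just after the pair $xy$ is examined, the graph has an $x$-to-$y$ path of weight at most $(1+\eps)|xy|$ and no edge heavier than $|xy|$. This gives G1.

For G2, close the path into a cycle $C$ with $uv$, and let $f$ be the edge of $C$ that was added last. The rest of $C$ was present when $f$ was accepted, so $w(C)>(2+\eps)w(f)\ge(2+\eps)|uv|$.

For G3, the pairs $pp'$ and $q'q$ are either trivial or examined before $pq$. Since $pq$ was accepted, $(1+\eps)(|pp'|+|q'q|)+|p'q'|>(1+\eps)|pq|$. So the detour exceeds $\frac{\eps}{1+\eps}|p'q'|$.
\end{proof}

\section{Omitted proofs}\label{app:omitted}

\begin{proof}[Tightness of Theorem~\ref{thm:main}]
This is the example of La et al.~\cite{La25}, with an arbitrary integer branching factor $\lambda=2^d\ge3$. Choose an integer $h$ with $1/\eps\le2^h<2/\eps$. Take the $n=\lambda^h$ leaves of a complete $\lambda$-ary tree of height $h$. Two leaves are at distance $2^j$ if their lowest common ancestor has height $j$. Balls are leaf sets of subtrees, so the doubling dimension is $d$.

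An $x$-to-$y$ path with an intermediate vertex has weight at least $|xy|+2>(1+\eps)|xy|$. So the only $(1+\eps)$-spanner is the complete graph, which has at least $n^2/3$ edges of weight $2^h$. The MST weighs at most $\sum_{j=1}^h(\lambda-1)n\lambda^{-j}2^j\le4n$. The lightness is therefore at least $2^hn/12\ge\eps^{-(d+1)}/12$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:packing}]
Let $n=\lfloor\frac1{2\eps}\rfloor\ge4$. The points are the pairs $(a,s)$ with $a\in\{1,\dots,n\}$ and $s\in\eps\mathbb Z\cap[0,1]$. The points with a given $a$ form a \emph{tooth}, which has more than $1/\eps$ points. The distance between $(a,s)$ and $(b,s')$ is $|s-s'|$ if $a=b$, and $|a-b|+1$ otherwise. This is a metric, and its MST weighs at most $3n$.

To check the packing exponent, let $X$ lie in a ball of radius $R$ and have pairwise distances greater than $t$, where $t\le R$.
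\begin{itemize}
\item If $R<2$, then $X$ lies in one tooth, and $|X|\le2R/t+1$.
\item If $R\ge2$ and $t<2$, then $X$ meets at most $2R$ teeth, each in at most $2/t$ points.
\item If $t\ge2$, then the first coordinates of the points of $X$ differ by at least $\lfloor t\rfloor\ge2t/3$, and $|X|\le3R/t+1$.
\end{itemize}
In every case $|X|\le4R/t$.

Now fix a $(1+\eps)$-spanner and two teeth $a$ and $a+j$ with $j\ge1$. Each pair of points from these two teeth is joined by a path of weight at most $(1+\eps)(j+1)<j+2$. Such a path changes teeth exactly once, so it uses an edge from tooth $a$ to tooth $a+j$. The ends of that edge are within $\eps(j+1)$ of the ends of the path. One edge thus serves at most $(2j+3)^2\le25j^2$ of the more than $\eps^{-2}$ pairs, and it has weight $j+1$. Summing over all pairs of teeth, the spanner weighs at least
\[
\sum_{j=1}^{n-1}\frac{n-j}{25j\eps^2}=\Omega(\eps^{-2}\,n\log n).
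\]
Dividing by $3n$ gives lightness $\Omega(\eps^{-2}\log\frac1\eps)$.
\end{proof}

\end{document}
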